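# Rainbow percolation by interval splitting: a short proof, with critical value 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gracar and Lees proved that the one-dimensional random connection model with edge rule $(t\vee t')|x-y|\le\beta$ and intensity $\lambda$ has only finite components if $\lambda\beta<1$, and an infinite component if $\lambda\beta\ge31$. We derive both statements from one drift computation for an interval-splitting process. The same computation shows that the critical value is exactly $2$. We also recover their lattice theorem and prove that percolation occurs at the critical point.

## 1. Results

Let $G$ be the graph whose vertices are the points of a Poisson process of intensity $\lambda$ on $\mathbb R\times(0,1)$, with $(x,t)$ and $(y,t')$ adjacent when
$$(t\vee t')\,|x-y|\le\beta .$$
We call $x$ the *position* and $t$ the *mark* of $(x,t)$.

**Previous work.** Gracar and Lees [3, Theorems 1 and 2] proved that almost surely all components of $G$ are finite if $\lambda\beta<1$, and that almost surely there is an infinite component if $\lambda\beta\ge31$. Their simulations put the threshold near $2$. To my knowledge, theirs are the best previous bounds and the only previous proof.

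Their lower bound uses nested pairs of long edges, second-moment estimates for cut points, the Harris–FKG inequality and the Kochen–Stone lemma. Their upper bound uses a renormalisation onto a hyperbolic tiling, Timár's boundary-connectivity lemma and a Peierls argument. We use none of these and prove a stronger statement.

> **Theorem 1.** If $\lambda\beta<2$, then almost surely every component of $G$ is finite. If $\lambda\beta>2$, then almost surely $G$ has an infinite component.

Sections 2 and 3 contain the whole proof. Section 4, which Theorem 1 does not need, has three complements:

- a short deduction of the lattice theorem [3, Theorem 4];
- a short deduction of the extension to other kernels and profiles [3, Corollary 5.1];
- a proof that percolation occurs at $\lambda\beta=2$, so the percolation density jumps there.

Theorem 1 and the last complement answer the two questions in [3, Remark 1.1(v)].

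**Credit for ideas.** Trapping a component between two cuts at a large scale is also the strategy of [3], and the use of cuts for inverse-square models goes back at least to [1]. Our splitting tree is a pruned Cartesian tree [6]. Exploring a branching process one individual at a time, and bounding a ruin probability by an exponential supermartingale, are classical devices. The new steps are the reduction of both phases to one branching process and the identity (2) below.

**Conventions.** The map $x\mapsto\lambda x$ changes the parameters $(\lambda,\beta)$ to $(1,\lambda\beta)$, so we take $\lambda=1$. Let $\Pi$ be a unit-intensity Poisson process on $\mathbb R\times(0,\infty)$. The vertices of $G$ are its points with mark below $1$. We read marks as arrival times, so *older* means having a smaller mark.

## 2. The splitting process

A *piece* is a bounded open interval $J$ together with a birth time $t>0$. Its *size* is $s=t|J|$. It is *short* if $s\le\beta$ and *long* otherwise.

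The *splitting process started from $I$ at time $\tau$* begins with the single piece $I$, born at time $\tau$. Short pieces never split. A long piece $J$ born at time $t$ waits for the first point $(x,t')$ of $\Pi$ in $J\times(t,\infty)$. It then splits at $x$ into two pieces born at time $t'$. We call this long piece *alive* during $[t,t')$.

The process *reaches time $T$* if some piece is alive at time $T$. Let $N\le\infty$ be the total number of splits. Only finitely many splits occur by any given time, so if $N=\infty$ the process reaches every time $T\ge\tau$.

Two observations connect the process with the graph.

**(A) Survival gives a cut.** Let $z$ lie in a piece alive at time $T$. Then for every $t\in[\tau,T]$, the point $z$ lies in an open subinterval of $I$, of length greater than $\beta/t$, in which no point of $\Pi$ arrives during $(\tau,t]$.

Indeed, take whichever of that piece and its ancestors is alive at time $t$. It is long and was born no later than $t$.

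**(B) Extinction gives a path.** Suppose that the endpoints of $I$ are positions of vertices with marks at most $\tau<1$. If the process does not reach time $1$, these two vertices are connected in $G$.

Indeed, there are then finitely many pieces, all born before time $1$, and the short ones tile $I$. The endpoints of a piece born at time $t$ have marks at most $t$. Hence the endpoints of each short piece are adjacent in $G$.

We now carry out the splits one at a time, generation by generation. Splitting $J$ reveals $\Pi$ only in $J\times(t,t']$, so the strips above the pieces still waiting to split are unexplored. Therefore, at each step, $\xi=(t'-t)|J|$ is standard exponential and the relative position $U$ of the split is uniform on $(0,1)$. These variables are independent of each other and of the earlier steps. If the parent has size $s$, the children's sizes and birth time satisfy
$$s_1=U(s+\xi),\qquad s_2=(1-U)(s+\xi),\qquad t'/t=1+\xi/s. \tag{1}$$
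In particular, the joint law of the sizes and the ratios of birth times depends on $(I,\tau)$ only through the initial size $s_0=\tau|I|$.

> **Lemma 2.**
> (a) If $\beta>2$, then $\mathbb E N\le 2s_0/(\beta-2)$.
> (b) If $\beta<2$ and $s_0>\beta$, then $\mathbb P(N=\infty)>0$.

*Proof.* We may assume $s_0>\beta$, since otherwise $N=0$. Give a piece of size $s$ the weight $s-\beta/2$. Let $W_k\ge0$ be the total weight of the long pieces waiting to split after $k$ steps, with $W_k=0$ for $k\ge N$. On $\{k<N\}$, (1) gives
$$\Delta:=W_{k+1}-W_k=\xi-\frac\beta2-\sum_{i=1}^2\Big(s_i-\frac\beta2\Big)\mathbf 1\{s_i\le\beta\}.$$
Given the past and $\xi$, each $s_i$ is uniform on $(0,s+\xi)$, and this interval contains $(0,\beta]$. So each term of the sum has mean zero. Thus, on $\{k<N\}$,
$$\mathbb E[\Delta\mid\text{past}]=\delta:=1-\frac\beta2 . \tag{2}$$

(a) By (2), $0\le\mathbb EW_k=W_0+\delta\,\mathbb E[k\wedge N]$. Since $\delta<0$, letting $k\to\infty$ gives $\mathbb EN\le W_0/|\delta|\le 2s_0/(\beta-2)$.

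(b) Now $\delta>0$ and $-3\le\Delta\le\xi+3$, so $\mathbb E[\Delta^2\mid\text{past}]\le17$. Put $\varepsilon=\delta/17$. Since $e^y\le1+y+y^2$ for $y\le1$,
$$\mathbb E[e^{-\varepsilon\Delta}\mid\text{past}]\le1-\varepsilon\delta+17\varepsilon^2=1 .$$
Hence $\mathbb P(N\le k)\le\mathbb E e^{-\varepsilon W_k}\le e^{-\varepsilon W_0}<1$ for every $k$. ∎

## 3. Proof of Theorem 1

### 3.1. All components are finite when $\beta<2$

Let $p>0$ be the probability that $N=\infty$ when $s_0=2$. For an integer $n\ge3$, let $A_n$ be the event that

- $\Pi$ has no point in $[-3n,3n]\times(0,1/n]$, and
- the splitting processes started at time $1/n$ from $(-3n,-n)$ and from $(n,3n)$ both reach time $1$.

Both initial pieces have size $2$, and the three requirements concern disjoint regions. So $\mathbb P(A_n)\ge e^{-6}p^2$.

On $A_n$, choose $z_-\in(-3n,-n)$ and $z_+\in(n,3n)$ in pieces alive at time $1$. We claim that no edge leaves $(z_-,z_+)$. By symmetry it suffices to consider vertices at positions $x\in(z_-,z_+)$ and $y\ge z_+$. Let $t<1$ be the larger of their marks. Since $x\in[-3n,3n]$, we have $t>1/n$.

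By (A) and the first requirement, $z_+$ lies in an open interval of length greater than $\beta/t$ in which no point has arrived by time $t$. This interval contains neither $x$ nor $y$, so it lies between them. Thus $t(y-x)>\beta$, which proves the claim.

There are finitely many vertices in $(z_-,z_+)$. So, with probability at least $e^{-6}p^2$, every vertex in $[-n,n]$ lies in a finite component. These events decrease in $n$, so all components are finite with probability at least $e^{-6}p^2$.

This last event is translation invariant. The restrictions of $\Pi$ to the strips $[i,i+1)\times(0,\infty)$ form an i.i.d., hence ergodic, sequence. So the event has probability one.

### 3.2. There is an infinite component when $\beta>2$

Put $(x_0,t_0)=(0,1)$, and let $(x_{n+1},t_{n+1})$ be the leftmost point of $\Pi$ in $(x_n,\infty)\times(0,t_n)$. Then $t_n(x_{n+1}-x_n)$ is standard exponential, and the ratios $t_{n+1}/t_n$ are independent and uniform on $(0,1)$. By the law of large numbers,
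$$\tfrac1n\log t_n\to-1\quad\text{almost surely.} \tag{3}$$

Finding these points reveals nothing about $\Pi$ in the strips $(x_n,x_{n+1})\times(t_n,\infty)$. For each $n\ge1$, run the splitting process from $(x_n,x_{n+1})$ at time $t_n$. It is almost surely finite by Lemma 2(a). Write its last birth time as $t_ne^{H_n}$. The initial sizes are all standard exponential, so the $H_n$ have a common law.

By (1), each split satisfies $t'/t=1+\xi/s\le e^{\xi}$. Hence $H_n\le\xi_1+\dots+\xi_N$, where $\xi_k$ is the exponential variable used at step $k$ of this process. Since $\xi_k$ is independent of the event $\{N\ge k\}$, Lemma 2(a) gives
$$\mathbb EH_n\le\mathbb EN\le\frac2{\beta-2}.$$
Therefore $\sum_n\mathbb P(H_n>n/2)=\sum_n\mathbb P(H_1>n/2)<\infty$.

By Borel–Cantelli and (3), almost surely $t_ne^{H_n}<1$ for all large $n$. For these $n$ the process does not reach time $1$, so (B) connects $(x_n,t_n)$ to $(x_{n+1},t_{n+1})$. Thus all but finitely many of these vertices lie in one component. This proves Theorem 1. ∎

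## 4. Complements

### 4.1. The lattice model

Let $(V_i)_{i\in\mathbb Z}$ be independent and uniform on $(0,1)$. Join distinct integers $i,j$ when $(V_i\vee V_j)|i-j|\le b$. This is the lattice model of [3], with radii $b/V_i$ and $b=x_m$.

> **Corollary 3** ([3, Theorem 4]). If $b<1$, then almost surely every component of the lattice model is finite.

*Proof.* Let $(y_i,\sigma_i)$ be the first point of $\Pi$ to arrive in the cell $[i,i+1)$, and realise $V_i=1-e^{-\sigma_i}$. If $\{i,j\}$ is a lattice edge of length $d\ge4$, then
$$\sigma_i\vee\sigma_j\le\log\frac d{d-1}\le\frac1{d-1}\le\frac13,\qquad(\sigma_i\vee\sigma_j)|y_i-y_j|\le\frac{d+1}{d-1}\le\frac53 .$$
So such an edge gives an edge of $G$, at $\beta=5/3$, with both marks at most $1/3$.

Repeat Section 3.1 with $\beta=5/3$ and with time $1$ replaced by time $1/3$. The event $A_n$ now depends only on points with mark at most $1/3$. Condition on these points, and suppose that $A_n$ holds.

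A piece alive at time $1/3$ has length greater than $5$, so it contains three consecutive cells. Choose such a triple in each of the two processes, and take $z_-$ and $z_+$ inside the triples. As before, no edge of $G$ with both marks at most $1/3$ leaves $(z_-,z_+)$.

The six chosen cells are empty at time $1/3$. So, with conditional probability at least $(1-b)^6$, all six sites have $V_i>b$ and are therefore isolated. A lattice edge leaving the stretch between the triples would then have to jump over a triple. It would have length at least $4$, and so would give an edge of $G$ of the kind just excluded.

Hence all lattice components meeting $[-n,n]$ are finite with probability at least $e^{-6}p^2(1-b)^6$. Let $n\to\infty$ and use ergodicity. ∎

### 4.2. Other kernels and profiles

> **Corollary 4.** Suppose that $0\le g(t,t')\le t\vee t'$ and $\rho\ge c\mathbf 1_{[0,1]}$, where $c\in(0,1]$. Join the points of a Poisson process of intensity $\lambda$ on $\mathbb R\times(0,1)$ independently, with probability $\rho\big(g(t,t')|x-y|/\beta\big)$. If $c\lambda\beta>2$, then almost surely there is an infinite component.

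The kernel $g=(t\vee t')^{1-\gamma}(t\wedge t')^\gamma$ gives [3, Corollary 5.1] and the supercritical half of [3, Theorem 3], with an explicit constant. The subcritical half of that theorem is deduced in [3] from earlier literature and is not revisited here.

*Proof.* The graph contains bond percolation on $G$ with parameter $c$. Site percolation on $G$ with parameter $c$ is our model at intensity $c\lambda$, which has an infinite component by Theorem 1.

Now condition on $G$, which is locally finite, and use the classical comparison of site and bond percolation ([4]; see also [2]). Explore the bond cluster of a vertex $v$, testing each new vertex only once, through the first edge that leads to it. The set reached has the law of the site cluster of $v$, given that $v$ is retained.

So bond percolation has an infinite cluster with positive probability. By Kolmogorov's zero–one law, that probability is one. ∎

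### 4.3. The critical point

Let $\theta$ be the probability that an extra vertex at position $0$, with an independent uniform mark, lies in an infinite component. This vertex has finite degree, so $\theta=0$ when $\lambda\beta<2$.

> **Theorem 5.** If $\lambda\beta=2$, then almost surely $G$ has an infinite component, and $\theta\ge1-2e^{-2}-e^{-4}>0.71$.

*Proof.* Take $\lambda=1$ and $\beta=2$. Each vertex $(x,t)$ has a nearest older vertex on each side, at positions $x-u$ and $x+v$, say. Call these its *parents*.

Call the vertex a *record* if $x-u<0<x+v$, that is, if no older vertex lies between it and the origin. The parents of a record are records. By (3), there are records with arbitrarily small marks.

Call the vertex *stuck* if the splitting processes started at time $t$ from $(x-u,x)$ and from $(x,x+v)$ both reach time $1$. By (B), a vertex that is not stuck is connected to one of its parents. We will show that
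$$m:=\mathbb E[\text{number of stuck records}]\le2e^{-2}. \tag{4}$$

This implies the theorem. Almost surely some record is older than all stuck records. It is connected to an older record, which is connected to a still older one, and so on. So its component is infinite.

Moreover, with probability at least $1-2e^{-2}$ no record is stuck, and then every record lies in an infinite component. The parents of the extra vertex are records, and it is adjacent to at least one of them with probability $1-e^{-4}$. This gives the bound on $\theta$.

To prove (4), let $q(\ell,t)$ be the probability that the process started at time $t\le1$ from an interval of length $\ell$ reaches time $1$. Put
$$Q(\ell,t)=\int_0^\ell q(u,t)\,q(\ell-u,t)\,du .$$
Then $q=0$ unless $t\ell>2$, and $Q=0$ unless $t\ell>4$.

For a vertex added at $(x,t)$, the distances $u,v$ are independent exponentials of rate $t$. Given these, its two splitting processes are independent. The positions $x$ that make it a record form an interval of length $\ell=u+v$. The Mecke formula [5, Theorem 4.1] states that $\mathbb E\sum_{a\in\Pi}f(a,\Pi)=\int\mathbb Ef(a,\Pi\cup\{a\})\,da$ for measurable $f\ge0$. It gives
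$$m=\int_0^1\!\!\int_0^\infty t^2\ell\,e^{-t\ell}\,Q(\ell,t)\,d\ell\,dt. \tag{5}$$

For $t\ell>2$, conditioning on the first split gives
$$q(\ell,t)=e^{-\ell(1-t)}+\int_t^1e^{-\ell(r-t)}\Big(2\int_0^\ell q(u,r)\,du-Q(\ell,r)\Big)\,dr .$$
So $q(\ell,\cdot)$ is Lipschitz on $(2/\ell,1]$, and almost everywhere there
$$Q=\partial_tq-\ell q+2\int_0^\ell q(u,t)\,du. \tag{6}$$

The function $w(\ell,t)=t(t\ell-2)e^{-t\ell}$ is positive for $t\ell>2$ and satisfies
$$\partial_tw+\ell w=2(t\ell-1)e^{-t\ell}=2\int_\ell^\infty w(u,t)\,du. \tag{7}$$

Fix $\eta\in(0,1)$. Multiply (6) by $w$ and integrate over $D=\{(\ell,t):\eta<t<1,\ t\ell>2\}$. All terms are integrable, because $w$ decays exponentially in $\ell$. By Fubini's theorem, (7), and the fact that $q(u,t)=0$ for $tu\le2$, the last term of (6) contributes $\iint_Dq\,(\partial_tw+\ell w)$. Hence
$$\iint_DwQ=\iint_D\partial_t(wq)\le\int_2^\infty w(\ell,1)\,d\ell=e^{-2}.$$
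The inequality uses $q\le1$ at $t=1$ and $wq\ge0$ at the lower limit of $t$.

Wherever $Q\ne0$ we have $t\ell>4$, and so $t^2\ell e^{-t\ell}\le2w$. Letting $\eta\downarrow0$ and using (5) proves (4). ∎
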